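\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Volumes of Gaussian convex hulls]{Expected volumes of Gaussian convex hulls, area measures, and a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_1,\ldots,K_n$ be independent isotropic random convex bodies in $\R^d$. We attach to each such body a polynomial-valued distribution function and show that these functions multiply when the convex hull is taken. This expresses the expected volume of $\conv[K_1,\ldots,K_n]$ as a one-dimensional integral. Gaussian points and segments give the formulae of Efron and of Kabluchko and Zaporozhets. Brownian paths give an explicit formula for any number of Brownian motions in any dimension.

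We then drop isotropy and consider the convex hull $P_n$ of $n$ independent copies of an arbitrary bounded centered Gaussian process spanning $\R^d$. Efron's formula turns out to be the equality case of a lower bound valid for all $n>d$. As $n\to\infty$, we prove that
$$
1-\frac{d\left(\frac12+\ldots+\frac1d\right)+o(1)}{2\log n}\leq \frac{\E\Vol_d(P_n)}{\Vol_d(\E P_n)}\leq 1+\frac{o(1)}{\log n}.
$$
Both bounds are sharp, and the lower one is attained by every process whose coordinate processes are independent and identically distributed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian polytopes and convex hulls of random bodies}
Let $d\geq2$, and let $X_1,\ldots,X_n$ be independent standard Gaussian points in $\R^d$. Put $\cP_{n,d}=\conv[X_1,\ldots,X_n]$ and $\cP^\pm_{n,d}=\conv[\pm X_1,\ldots,\pm X_n]$. Kabluchko and Zaporozhets~\cite[Theorem~1.1]{KZ} proved that, for $n>d$,
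\begin{align}
\E\Vol_d(\cP_{n,d})&=\frac{\kappa_d\,n!}{d!(n-d-1)!}\int_{\R}\Phi^{n-d-1}(t)\varphi^{d+1}(t)\,\dd t,\label{eq:efron}\\
\E\Vol_d(\cP^\pm_{n,d})&=\frac{\kappa_d\,n!}{d!(n-d-1)!}\int_0^\infty(2\Phi(t)-1)^{n-d-1}(2\varphi(t))^{d+1}\,\dd t.\label{eq:KZ}
\end{align}
Here $\varphi$ and $\Phi$ are the density and the distribution function of $N(0,1)$, and $\kappa_d$ is the volume of the unit ball $\mathbb B_d$. The first formula goes back to Efron~\cite{efron}.

We shall replace the points $X_i$ and the segments $[-X_i,X_i]$ by arbitrary independent isotropic random convex bodies. A \textit{convex body} is a non-empty compact convex set, and \textit{isotropic} means that the law is invariant under $O(d)$. Let $h_K$ be the support function of $K$, let $S_0(K,\cdot),\ldots,S_{d-1}(K,\cdot)$ be its area measures (see Section~\ref{subsec:area}), and put $\|K\|=\max_{x\in K}|x|$. For a random convex body with $\E\|K\|^d<\infty$, define measures on $\R$ by
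$$
\mu_j^K(A)=\frac1{d\kappa_d}\,\E\, S_j\big(K,\{\theta\in\Sp^{d-1}\colon h_K(\theta)\in A\}\big),\qquad 0\leq j\leq d-1.
$$
With $\mu^K_{-1}=0$, set
\begin{equation}\label{eq:defF}
F_j^K(t)=\mu_j^K((-\infty,t])-\int_{(-\infty,t]}s\,\mu^K_{j-1}(\dd s),
\qquad
F^K(t,z)=\sum_{j=0}^{d-1}F_j^K(t)z^j.
\end{equation}
We write $[z^j]$ for the coefficient of $z^j$ in a formal power series.

\begin{theorem}\label{theo:product}
Let $K_1,\ldots,K_n$ be independent isotropic random convex bodies in $\R^d$ with $\E\|K_i\|^d<\infty$, and let $P=\conv[K_1,\ldots,K_n]$. Then, for all $t\in\R$,
\begin{equation}\label{eq:product}
F^P(t,z)\equiv F^{K_1}(t,z)\cdots F^{K_n}(t,z)\pmod{z^d}.
\end{equation}
Consequently,
\begin{equation}\label{eq:volume}
\E\Vol_d(P)=\kappa_d\,[z^{d-1}]\int_\R\frac{t}{1-tz}\,\dd_t\Big(\prod_{i=1}^nF^{K_i}(t,z)\Big).
\end{equation}
\end{theorem}

For $z=0$, identity~\eqref{eq:product} is the rule for the distribution function of a maximum of independent variables. A Gaussian point has $F(t,z)=\Phi(t)+z\varphi(t)$, which explains the shape of~\eqref{eq:efron}.

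For spherically symmetric points, integral formulae for the expected volume are well known; see Affentranger~\cite{affentranger} and Kabluchko, Temesvari and Th\"ale~\cite{KTT}. In the plane, Randon-Furling, Majumdar and Comtet~\cite{RMC} treated both points and paths by means of Cauchy's formula. The closest higher-dimensional result known to us is due to Randon-Furling and Zaporozhets~\cite{RZ}. They extended~\eqref{eq:efron} to several Gaussian random walks, with an answer in terms of persistence probabilities. One may also view~\eqref{eq:product} as a kinematic formula for the convex hull, akin to the rotational formulae for sums of convex bodies~\cite[Section~4.4]{schneider} and of convex functions~\cite{HMU}.

\subsection{Brownian motions}
For the Brownian convex hull, $F^K$ can be found in closed form. Put $\Psi(t,z)=\eee^{z^2/2-tz}(1-\Phi(t-z))$.

\begin{theorem}\label{theo:brown}
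Let $\mathcal B_{n,d}$ be the convex hull of $n\geq1$ independent standard Brownian motions in $\R^d$, started at $0$ and run up to time $1$. Then
$$
\E\Vol_d(\mathcal B_{n,d})=2n\kappa_d\,[z^{d-1}]\int_0^\infty t\,\big(\varphi(t)+z\Psi(t,z)\big)\big(2\Phi(t)-1+2tz\Psi(t,z)\big)^{n-1}\dd t.
$$
\end{theorem}

The case $n=1$ is due to Eldan~\cite{eldan}, and $n=2$ reduces to it by joining the two paths. The case $d=2$ was solved in~\cite{RMC}. We are not aware of an earlier closed formula when $n,d\geq3$.

\subsection{Gaussian processes}\label{subsec:gauss}
Let $(X(s))_{s\in T}$ be an almost surely bounded centered Gaussian process in $\R^d$. The index set $T$ is countable, which covers separable processes. Let $K$ be the closed convex hull of $\{X(s)\colon s\in T\}$, and let $P_n$ be the convex hull of $n$ independent copies of $K$. Define convex bodies $W$ and $\E P_n$ by
$$
h_W(\theta)=\sup_{s\in T}\sqrt{\Var\langle X(s),\theta\rangle},\qquad h_{\E P_n}(\theta)=\E\, h_{P_n}(\theta).
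$$
We assume that $W$ has interior points, since otherwise all volumes vanish. Davydov~\cite{davydov} showed that $P_n/\sqrt{2\log n}\to W$ almost surely. The next theorem compares $P_n$ with the Gaussian polytope for every sample size.

\begin{theorem}\label{theo:extremal}
For every such process and every $n>d$,
\begin{equation}\label{eq:extrW}
\E\Vol_d(P_n)\geq\frac{\Vol_d(W)}{\kappa_d}\,\E\Vol_d(\cP_{n,d}).
\end{equation}
If $K$ is isotropic, then also
\begin{equation}\label{eq:extrE}
\frac{\E\Vol_d(P_n)}{\Vol_d(\E P_n)}\geq\frac{\E\Vol_d(\cP_{n,d})}{\Vol_d(\E\cP_{n,d})}.
\end{equation}
Both are equalities if $T$ is a singleton.
\end{theorem}

\subsection{Extreme values and asymptotics}
Put
$$
u_n=\sqrt{2\log n}-\frac{\log\log n+\log(4\pi)}{2\sqrt{2\log n}},\qquad c_*=d\sum_{j=2}^d\frac1j=\sum_{j=1}^{d-1}\frac{d-j}{j},
$$
and let $\gamma$ be Euler's constant. By~\cite[Theorem~1.2]{KZ}, for fixed $d$ and $n\to\infty$,
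\begin{equation}\label{eq:KZasympt}
\E\Vol_d(\cP_{n,d})=\kappa_du_n^d+\kappa_d(d\gamma-c_*)u_n^{d-2}+o(u_n^{d-2}).
\end{equation}
The same holds for $\cP_{n,d}^\pm$ with $u_{2n}$ in place of $u_n$. We shall show that the constant $c_*$ governs the second-order term in the full generality of Davydov's theorem.

\begin{theorem}\label{theo:asympt}
In the setting of Section~\ref{subsec:gauss}, define $c_n$ by
$$
\E\Vol_d(P_n)=\Vol_d(\E P_n)\Big(1-\frac{c_n}{2\log n}\Big).
$$
\begin{itemize}
\item[(a)] For every process, $0\leq\liminf c_n\leq\limsup c_n\leq c_*$.
\item[(b)] If the $d$ coordinate processes are independent and identically distributed, then $c_n\to c_*$.
\item[(c)] Every number in $[0,c_*]$ is the limit of $c_n$ for some process.
\end{itemize}
\end{theorem}

In case~(b), let $\sigma^2$ be the supremum of the variances of one coordinate process, and let $b_n$ be the expected supremum of $n$ independent copies of it. Then the assertion reads
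$$
\E\Vol_d(P_n)=\kappa_db_n^d-\kappa_dc_*\sigma^2b_n^{d-2}+o(b_n^{d-2}).
$$
No regularity of the covariance is required. Inserting $b_n=u_n+(\gamma+o(1))/u_n$ gives~\eqref{eq:KZasympt}. By the reflection principle, $\mathcal B_{n,d}$ has the same $b_n$, and hence the same two-term expansion, as $\cP^\pm_{n,d}$.

\begin{remark}
We do not know whether~\eqref{eq:extrE} holds without isotropy. The proof of~(a) establishes it for every process up to a factor $1-O((\log n)^{-3/2})$, with a constant depending on the process.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:product} contains the proof of Theorem~\ref{theo:product} and its applications to points, segments, random walks and Brownian motions. Theorem~\ref{theo:extremal} is proved in Section~\ref{sec:noniso}, and Theorem~\ref{theo:asympt} in Section~\ref{sec:asympt}.

\section{The product formula}\label{sec:product}

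\subsection{Area measures and mixed discriminants}\label{subsec:area}
Our reference for convex geometry is~\cite{schneider}. Put $m=d-1$. The mixed discriminant $D$ is the symmetric multilinear function of $m$ symmetric $m\times m$ matrices with $D(A,\ldots,A)=\det A$. We write $A[j]$ for $j$ copies of $A$. If fewer than $m$ arguments are listed, the remaining ones are identity matrices. For Haar distributed $U\in O(m)$ and $a+b\leq m$,
\begin{equation}\label{eq:haar}
\E\, D(A_1,\ldots,A_a,UB_1U^\top,\ldots,UB_bU^\top)=D(A_1,\ldots,A_a)\,D(B_1,\ldots,B_b).
\end{equation}
Indeed, for $A_i=x_i\otimes x_i$ and $B_i=y_i\otimes y_i$, both sides are constant multiples of $|x_1\wedge\ldots\wedge x_a|^2|y_1\wedge\ldots\wedge y_b|^2$. By multilinearity the two sides are proportional in general, and identity matrices show that the factor is $1$.

Let $\omega$ be the uniform distribution on $\Sp^{d-1}$, and let $\nabla$ be the covariant derivative on the sphere. A smooth function $h$ on $\Sp^{d-1}$ is the support function of a convex body $K$ if and only if $R=\nabla^2h+hI$ is positive semidefinite. In this case
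\begin{equation}\label{eq:area}
S_j(K,\dd\theta)=d\kappa_d\,D(R[j])\,\omega(\dd\theta).
\end{equation}
The area measures extend to all convex bodies by weak continuity. The total mass of $S_j(K,\cdot)$ is at most $d\kappa_d\|K\|^j$, and $\Vol_d(K)=\frac1d\int h_K\,\dd S_{d-1}(K,\cdot)$.

We also use~\eqref{eq:defF} for deterministic $K$, in which case $|F_j^K|\leq2\|K\|^j$. If $K_k\to K$ in the Hausdorff metric, then $\mu_j^{K_k}\to\mu_j^K$ weakly. Hence $F_j^{K_k}(t)\to F_j^K(t)$ for all but countably many $t$.

\begin{lemma}\label{lem:mink}
Let $K$ be a convex body with support function $h$, let $1\leq j\leq d-1$, and let $f$ be continuous. Then $F_j^K\geq0$, and $F_j^K(t)=0$ for $|t|>\|K\|$. If $h$ is smooth, then
\begin{equation}\label{eq:mink}
\int_\R f(t)F_j^K(t)\,\dd t=\int f(h)\,D(\nabla h\otimes\nabla h,R[j-1])\,\dd\omega.
\end{equation}
For arbitrary $K$,
\begin{equation}\label{eq:F1}
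\int_\R f(t)F_1^K(t)\,\dd t=\frac1{d-1}\int f(h)\,|\nabla h|^2\,\dd\omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be smooth and let $g'=f$. The tensor $D(\,\cdot\,,R[j-1])$ is divergence-free; this standard fact expresses the symmetry of mixed volumes. Since $R-hI=\nabla^2h$, integration by parts gives
$$
\int g\,\dd F_j^K=\int g(h)\,D(\nabla^2h,R[j-1])\,\dd\omega=-\int f(h)\,D(\nabla h\otimes\nabla h,R[j-1])\,\dd\omega.
$$
The choice $g=1$ shows that $F_j^K$ vanishes for $|t|>\|K\|$. Hence the left-hand side equals $-\int fF_j^K\,\dd t$, which proves~\eqref{eq:mink}. Mixed discriminants of positive semidefinite matrices are non-negative, so $F_j^K\geq0$.

The statements about arbitrary $K$ follow by smooth approximation and the right-continuity of $F_j^K$. For~\eqref{eq:F1}, note that the gradients of converging support functions converge boundedly almost everywhere.
\end{proof}

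Put $\mu^K(\dd t,z)=\sum_jz^j\mu_j^K(\dd t)$. Definition~\eqref{eq:defF} says that
\begin{equation}\label{eq:dF}
\dd_tF^K(t,z)\equiv(1-tz)\,\mu^K(\dd t,z)\pmod{z^d}.
\end{equation}
Since $\E\Vol_d(K)=\kappa_d\int t\,\mu_{d-1}^K(\dd t)$, every random convex body with $\E\|K\|^d<\infty$ satisfies
\begin{equation}\label{eq:volF}
\frac{\E\Vol_d(K)}{\kappa_d}=[z^{d-1}]\int_\R\frac{t\,\dd_tF^K(t,z)}{1-tz}
=\int_\R t^d\,\dd F_0^K(t)-\sum_{j=1}^{d-1}(d-j)\int_\R t^{d-j-1}F_j^K(t)\,\dd t.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:product}}
By~\eqref{eq:volF}, only~\eqref{eq:product} has to be proved. It suffices to show that, for deterministic bodies $K,L$ and Haar distributed $\rho\in O(d)$, the random body $P=\conv[K,\rho L]$ satisfies
\begin{equation}\label{eq:two}
F^P(t,z)\equiv F^K(t,z)F^L(t,z)\pmod{z^d}.
\end{equation}
Indeed, $(K_1,\rho K_2)$ has the same law as $(K_1,K_2)$. Conditioning on $K_1$ and $K_2$ gives the case $n=2$, and induction gives the rest.

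In Steps~1--3 we assume that $h_K$ and $h_L$ are real-analytic and non-constant on the sphere. Their level sets are then null sets. So the measures $\mu_j^K,\mu_j^L$ have no atoms, and the functions $F_j^K,F_j^L$ are continuous.

\vspace*{2mm}
\noindent
\textsc{Step 1.} We smooth the maximum $h_P=\max\{h_1,h_2\}$, where $h_1=h_K$ and $h_2=h_{\rho L}$. Let $\chi$ be a smooth convex function with $\chi(x)=\max\{x,0\}$ for $|x|\geq\eps$. Then $0\leq\chi'\leq1$ and $0\leq\chi(x)-x\chi'(x)\leq\eps$. Put $h=h_2+\chi(h_1-h_2)$, $p_i=\nabla h_i$ and $R_i=\nabla^2h_i+h_iI$. With $x=h_1-h_2$ and $\beta=\chi'(x)$, we have
\begin{equation}\label{eq:R}
\nabla^2h+hI=\beta R_1+(1-\beta)R_2+\chi''(x)\,(p_1-p_2)\otimes(p_1-p_2)+(\chi(x)-x\chi'(x))I.
\end{equation}
This is positive semidefinite. Thus $h$ is the support function of a convex body $P^\eps$, and $P^\eps\to P$ as $\eps\downarrow0$.

\vspace*{2mm}
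\noindent
\textsc{Step 2.} We insert~\eqref{eq:R} into~\eqref{eq:area} and average over $\rho$. A mixed discriminant containing the same rank-one matrix twice vanishes, so $\chi''$ occurs at most linearly.

Fix $\theta\in\Sp^{d-1}$. The triple $(h_2,p_2,R_2)(\theta)$ is the corresponding triple of $L$ at a uniform point, carried to $\theta^\perp$ by a uniform linear isometry. Its law does not change if $p_2$ is replaced by $-p_2$. Hence the terms containing $p_1\otimes p_2+p_2\otimes p_1$ have mean zero. The other terms factorize by~\eqref{eq:haar}.

Let $f$ be bounded and continuous, and write $f_\eps=f(t+\chi(s-t))$ and $\beta=\chi'(s-t)$. Using~\eqref{eq:area} and~\eqref{eq:mink}, we obtain
\begin{align*}
\int f\,\dd\mu_j^{P^\eps}
={}&\sum_{a+b=j}\frac{j!}{a!\,b!}\iint f_\eps\,\beta^a(1-\beta)^b\,\mu_a^K(\dd s)\,\mu_b^L(\dd t)\\
&+\sum_{a+b=j-1}\frac{j!}{a!\,b!}\iint f_\eps\,\beta^a(1-\beta)^b\chi''(s-t)\,F_{a+1}^K(s)\,\dd s\,\mu_b^L(\dd t)\\
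&+\sum_{a+b=j-1}\frac{j!}{a!\,b!}\iint f_\eps\,\beta^a(1-\beta)^b\chi''(s-t)\,F_{b+1}^L(t)\,\dd t\,\mu_a^K(\dd s)+O(\eps).
\end{align*}
The error comes from the last term of~\eqref{eq:R}. It is at most a constant times
$$
\eps\Big(1+\E\int\chi''(h_1-h_2)(|p_1|^2+|p_2|^2)\,\dd\omega\Big)\leq\eps\big(1+m\sup F_1^K+m\sup F_1^L\big),
$$
where we used~\eqref{eq:F1} and $\int\chi''=1$.

\vspace*{2mm}
\noindent
\textsc{Step 3.} Let $\eps\downarrow0$. In the first sum, $\beta$ tends almost everywhere to the indicator of $\{s>t\}$, and the limit is $\int f\,(F_0^L\,\dd\mu_j^K+F_0^K\,\dd\mu_j^L)$. In the other two sums, $\chi''(s-t)$ concentrates on the diagonal, and for $a+b=j-1$,
$$
\frac{j!}{a!\,b!}\int_\R(\chi')^a(1-\chi')^b\chi''\,\dd x=\frac{j!}{a!\,b!}\int_0^1\beta^a(1-\beta)^b\,\dd\beta=1.
$$
Collecting terms yields
$$
\mu_j^P=\sum_{a+b=j}\big(F_a^K\mu_b^L+F_b^L\mu_a^K\big),\qquad 0\leq j\leq d-1.
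$$
By~\eqref{eq:dF}, it follows that $\dd_tF^P\equiv F^K\dd_tF^L+F^L\dd_tF^K$. Integration proves~\eqref{eq:two}.

\vspace*{2mm}
\noindent
\textsc{Step 4.} Every convex body is a limit of bodies with real-analytic non-constant support functions: convolve with the heat kernel on $SO(d)$ and, if necessary, translate slightly. By Fubini's theorem and bounded convergence, \eqref{eq:two} passes to the limit for almost all $t$. Both sides are right-continuous, so it holds for all $t$. \qed

\begin{remark}
The $k$-th intrinsic volume satisfies $\E V_k(P)=\binom dk\frac{\kappa_d}{\kappa_{d-k}}\int t\,\mu_{k-1}^P(\dd t)$. Hence~\eqref{eq:volume} also gives $\E V_k(P)$ for $1\leq k\leq d$, after replacing $\kappa_d[z^{d-1}]$ by $\binom dk\frac{\kappa_d}{\kappa_{d-k}}[z^{k-1}]$.
\end{remark}

\subsection{Example: Points and the Gaussian polytope}
If $K=\{X\}$ is an isotropic random point, then $\mu_j^K=0$ for $j\geq1$. With $\xi=\langle X,e_1\rangle$, we get
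$$
F^K(t,z)=\P[\xi\leq t]+z\,\E[\xi;\,\xi>t].
$$
In the standard Gaussian case this is $\Phi+z\varphi$, whose derivative in $t$ is $(1-tz)\varphi$. Thus~\eqref{eq:volume} becomes
$$
\E\Vol_d(\cP_{n,d})=\kappa_d\,n\binom{n-1}{d-1}\int_\R t\,\varphi^d(t)\Phi^{n-d}(t)\,\dd t,
$$
and one integration by parts gives~\eqref{eq:efron}.

\subsection{Example: Segments and the symmetric Gaussian polytope}
Let $K=[-X,X]$ with $X$ standard Gaussian. The measure $S_1(K,\cdot)$ is concentrated on $\{h_K=0\}$, and the higher area measures vanish. By Lemma~\ref{lem:mink}, $F^K(t,z)=2\Phi(t)-1+2z\varphi(t)$ for $t\geq0$, while $F^K(t,z)=0$ for $t<0$. The same computation gives~\eqref{eq:KZ}.

\subsection{Example: Random walks and Brownian motions}
The next lemma uses the cyclic shift method of Barndorff-Nielsen and Baxter~\cite{BNB}; see also Vysotsky and Zaporozhets~\cite{VZ}.

\begin{lemma}\label{lem:walk}
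Let $0=Y_0,Y_1,\ldots,Y_N$ be a random walk in $\R^d$ whose steps have an isotropic density and a finite $d$-th moment. Let $K$ be its convex hull. Put $a_\ell=\frac1\ell\E\max\{\langle Y_\ell,e_1\rangle,0\}$, and let $\nu_k$ be the law of $\max_{0\leq i\leq k}\langle Y_i,e_1\rangle$. Then $\mu_0^K=\nu_N$ and, for $1\leq j\leq d-1$,
$$
\mu_j^K=\sum_{\substack{\ell_1,\ldots,\ell_j\geq1\\ \ell_1+\ldots+\ell_j\leq N}}a_{\ell_1}\cdots a_{\ell_j}\,\nu_{N-\ell_1-\ldots-\ell_j}.
$$
\end{lemma}

\begin{proof}
For isotropic $K$, the measure $\mu_j^K$ does not change if $K$ is projected to $\R^{j+1}$ and regarded as a body there. For smooth support functions this follows from~\eqref{eq:area}, because $D(R[j])$ is the mean determinant of the restriction of $R$ to a uniform $j$-dimensional subspace. The general case follows by approximation. So let $d=j+1$. Then $S_j(K,\cdot)$ puts the volume of each facet at its outer normal, and almost surely all facets are simplices.

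Fix $i_0<\ldots<i_j$, and put $\ell_k=i_k-i_{k-1}$ and $Z_k=Y_{i_k}-Y_{i_{k-1}}$. Condition on $Z_1,\ldots,Z_j$, and let $\theta$ be one of the two unit vectors orthogonal to them. The simplex $\conv[Y_{i_0},\ldots,Y_{i_j}]$ is a facet with outer normal $\theta$ if and only if $\langle Y_i-Y_{i_0},\theta\rangle\leq0$ for all $i$.

Within the $k$-th block of steps, exactly one of the $\ell_k$ cyclic shifts satisfies this condition. This contributes the factor $1/(\ell_1\cdots\ell_j)$. The steps outside the blocks form an independent walk of length $N-\sum\ell_k$. Its projection on $\theta$ must be maximal at time $i_0$, and the maximum is then $h_K(\theta)$. Summing over $i_0$ produces $\nu_{N-\sum\ell_k}$.

Finally, the $Z_k$ are independent and isotropic. Hence the mean volume of the simplex is $C\prod_k(\ell_ka_{\ell_k})$, where $C$ depends only on $j$. For standard Gaussian vectors, the mean volume is $2^{j/2}\Gamma(\frac j2+1)/j!$ and the product is $(2\pi)^{-j/2}$. This gives $C=(j+1)\kappa_{j+1}/2$. Together with the two choices of $\theta$, it cancels the normalization of $\mu_j^K$.
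\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:brown}]
Let $K$ be the convex hull of one Brownian path. Apply Lemma~\ref{lem:walk} to the path sampled at times $i/N$, for which $a_\ell=(2\pi\ell N)^{-1/2}$, and let $N\to\infty$. With $M_r$ denoting the maximum of a linear Brownian motion on $[0,r]$, the Riemann sums give, for $t>0$,
$$
\mu_j^K((t,\infty))=\int_{s_i>0,\ \sum s_i\leq1}\P[M_{1-s_1-\ldots-s_j}>t]\,\prod_{i=1}^j\frac{\dd s_i}{\sqrt{2\pi s_i}}.
$$
The Laplace transform of $r\mapsto\P[M_r>t]$ is $\lambda^{-1}\eee^{-t\sqrt{2\lambda}}$. Convolution with $(2\pi r)^{-1/2}$ multiplies it by $(2\lambda)^{-1/2}$, and so does integration over the level from $t$ to $\infty$. Therefore
$$
\mu_j^K((t,\infty))=2I_j(t),\qquad\text{where}\quad I_j(t)=\frac1{j!}\int_t^\infty(x-t)^j\varphi(x)\,\dd x=[z^j]\Psi(t,z).
$$
In particular, $\mu^K(\dd t,z)\equiv2(\varphi+z\Psi)\,\dd t$ on $(0,\infty)$. For $j\geq1$, Lemma~\ref{lem:mink} gives
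$$
F_j^K(t)=\int_{(t,\infty)}s\,\mu_{j-1}^K(\dd s)-\mu_j^K((t,\infty))=2tI_{j-1}(t).
$$
Hence $F^K\equiv2\Phi-1+2tz\Psi$ for $t>0$. It remains to use~\eqref{eq:volume} and~\eqref{eq:dF}.
\end{proof}

\section{Non-isotropic bodies}\label{sec:noniso}

\subsection{A lower bound}
Let $K$ be a random convex body with $\E\|K\|<\infty$. Its expectation, the body with support function $\E h_K$, consists of the means of all random points of $K$. For $\delta\in[0,1]$ put
$$
Z_\delta=\{\E[\lambda X]\colon X\in K\text{ and }\lambda\in[0,1]\text{ are random},\ \E\lambda=\delta\}.
$$
These are the sections of the lift expectation of $K$, studied in~\cite{KM} for points and in~\cite{DKM} for sets. The value $h_{Z_\delta}(\theta)$ is the integral over $[1-\delta,1]$ of the quantile function of $h_K(\theta)$.

\begin{proposition}\label{prop:lower}
If $P_n$ is the convex hull of $n>d$ independent copies $K_1,\ldots,K_n$ of $K$, then
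$$
\E\Vol_d(P_n)\geq\frac{n!}{d!(n-d-1)!}\int_0^1\Vol_d(Z_\delta)(1-\delta)^{n-d-1}\,\dd\delta.
$$
\end{proposition}

\begin{proof}
Let $Q=[0,1]^{n-d-1}$. To a convex body $L\subset\R^d$ we assign the convex body
$$
\widetilde L=\{(\lambda,\lambda x,(1-\lambda)y)\colon\lambda\in[0,1],\ x\in L,\ y\in Q\}\subset\R^n.
$$
Its volume is $\frac{d!(n-d-1)!}{n!}\Vol_d(L)$. The mixed volume $V$ is monotone, and it is linear in the support function of each argument. Since the bodies $\widetilde K_i\subset\widetilde P_n$ are independent,
$$
\E\Vol_n(\widetilde P_n)\geq\E\,V(\widetilde K_1,\ldots,\widetilde K_n)=\Vol_n(\E\widetilde K).
$$
The section of $\E\widetilde K$ with first coordinate $\delta$ is $Z_\delta\times(1-\delta)Q$, and the claim follows.
\end{proof}

\subsection{Gaussian quantiles}
From now on we work in the setting of Section~\ref{subsec:gauss}. For $\theta\in\Sp^{d-1}$, let $q_\theta$ be the non-decreasing function that maps $N(0,1)$ to the law of $h_K(\theta)=\sup_s\langle X(s),\theta\rangle$. We use three classical facts about suprema of bounded Gaussian processes~\cite{lifshits}. First, $\|K\|$ has finite moments of all orders. Second, $q_\theta$ is $h_W(\theta)$-Lipschitz, by the Gaussian isoperimetric inequality. Third, $q_\theta$ is convex, by Ehrhard's inequality~\cite{ehrhard}.

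Comparison with single variables shows that $q_\theta(x)\geq h_W(\theta)x$ for $x\geq0$. Consequently,
\begin{equation}\label{eq:psi}
q_\theta(x)=h_W(\theta)x+\psi_\theta(x),\qquad\psi_\theta\text{ non-negative, non-increasing and convex}.
\end{equation}
The median $\psi_\theta(0)$ is at most $2\E\|K\|$.

Put $N_t=Z_{1-\Phi(t)}/\varphi(t)$. Then
\begin{equation}\label{eq:N}
h_{N_t}(\theta)=\frac1{\varphi(t)}\int_t^\infty q_\theta(x)\varphi(x)\,\dd x=h_W(\theta)+\int_0^\infty\psi_\theta(t+x)\,\eee^{-tx-x^2/2}\,\dd x.
\end{equation}
By~\eqref{eq:psi}, the last integral is a non-negative, non-increasing and convex function of $t$.

Let $w_j$ be the probability density proportional to $\varphi^{j+1}\Phi^{n-j-1}$. In particular, $w_0$ is the density of the maximum of $n$ independent standard normal variables. Denote its mean by $m_n$, so that $\E\cP_{n,d}=m_n\mathbb B_d$. Proposition~\ref{prop:lower} and~\eqref{eq:efron} give
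\begin{equation}\label{eq:lowerN}
\E\Vol_d(P_n)\geq\frac{\E\Vol_d(\cP_{n,d})}{\kappa_d}\int_\R\Vol_d(N_t)\,w_d(t)\,\dd t.
\end{equation}
Integration by parts shows that $m_n=n(n-1)\int\varphi^2\Phi^{n-2}\,\dd t$ and
\begin{equation}\label{eq:EP}
h_{\E P_n}(\theta)=n\int_\R q_\theta\,\varphi\,\Phi^{n-1}\,\dd t=m_n\int_\R h_{N_t}(\theta)\,w_1(t)\,\dd t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:extremal}]
By~\eqref{eq:N}, $N_t\supset W$. Hence~\eqref{eq:lowerN} implies~\eqref{eq:extrW}.

If $K$ is isotropic, then $N_t$ is a centered ball whose radius $r(t)$ is non-increasing. The ratio $w_d/w_1$ is proportional to $(\varphi/\Phi)^{d-1}$, which is decreasing. Thus $w_d$ is stochastically smaller than $w_1$. By Jensen's inequality and~\eqref{eq:EP},
$$
\int r^dw_d\,\dd t\geq\Big(\int r\,w_1\,\dd t\Big)^d=\frac{\Vol_d(\E P_n)}{\kappa_dm_n^d}.
$$
Inserting this into~\eqref{eq:lowerN} gives~\eqref{eq:extrE}. If $T$ is a singleton, then $P_n$ is a linear image of $\cP_{n,d}$, and equality holds in both statements.
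\end{proof}

\section{Asymptotics}\label{sec:asympt}

In this section, constants may depend on the process and on $d$, but not on $n$ or $\theta$. Let $\zeta_j$ have density $w_j$. By~\cite[Section~4.2]{KZ}, $u_n(\zeta_j-u_n)$ converges in law for each fixed $j$. These variables are log-concave, so their moments converge too. Thus, for every $p\geq1$,
\begin{equation}\label{eq:moments}
m_n=u_n+\frac{\gamma+o(1)}{u_n},\qquad\|\zeta_j-m_n\|_{L^p}=O(u_n^{-1}).
\end{equation}
The variable $h_{P_n}(\theta)$ has the law of $q_\theta(\zeta_0)$, and its mean is at least $m_nh_W(\theta)$. The Lipschitz property of $q_\theta$ therefore gives
\begin{equation}\label{eq:conc}
\Big\|\frac{h_{P_n}(\theta)}{\E h_{P_n}(\theta)}-1\Big\|_{L^p}=O(u_n^{-2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:asympt}\,(a)]
\textsc{Step 1.} The upper bound is a variant of Vitale's argument~\cite{vitale}. Put $A=\E P_n$ and
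$$
Y=\frac{\int h_{P_n}\,\dd S_{d-1}(A,\cdot)}{\int h_A\,\dd S_{d-1}(A,\cdot)}.
$$
Minkowski's first inequality states that $\Vol_d(P_n)\leq Y^d\Vol_d(A)$. We have $\E Y=1$, and $\|Y-1\|_{L^d}=O(u_n^{-2})$ by~\eqref{eq:conc}. Hence $\E Y^d=1+O(u_n^{-4})$, so that $\liminf c_n\geq0$.

\vspace*{2mm}
\noindent
\textsc{Step 2.} Let $\eta(t)=h_{N_t}(\theta)-h_W(\theta)$. By~\eqref{eq:N}, $0\leq\eta(t)\leq C/t$ for $t>0$. Since $\eta$ is convex and non-increasing, it is Lipschitz with constant $O(u_n^{-2})$ on $[u_n/2,\infty)$. Also, $\eta\varphi$ is bounded on $\R$, and $\Phi^n(u_n/2)$ decays faster than any power of $n$. So the integrals of $(1+\eta)w_1$ and of $w_d$ over $(-\infty,u_n/2]$ are $O(u_n^{-3})$.

Put $\bar N=A/m_n$. By~\eqref{eq:EP} and~\eqref{eq:moments}, $h_{\bar N}=h_{N_{m_n}}+O(u_n^{-3})$ uniformly on the sphere. Since $h_{\bar N}\geq\min h_W>0$, it follows that for $t\geq u_n/2$,
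$$
h_{N_t}\geq(1-\eps_t)\,h_{\bar N},\qquad\text{where}\quad\eps_t=Cu_n^{-2}\big(|t-m_n|+u_n^{-1}\big).
$$
Thus $\Vol_d(N_t)\geq(1-d\eps_t)\Vol_d(\bar N)$. Integrating against $w_d$ and using~\eqref{eq:lowerN} and~\eqref{eq:moments}, we obtain
$$
\frac{\E\Vol_d(P_n)}{\Vol_d(\E P_n)}\geq\frac{\E\Vol_d(\cP_{n,d})}{\kappa_dm_n^d}\big(1-O(u_n^{-3})\big)=1-\frac{c_*+o(1)}{u_n^2}.
$$
The last step uses~\eqref{eq:KZasympt} and~\eqref{eq:moments}. Hence $\limsup c_n\leq c_*$.
\end{proof}

For the remaining parts, $K$ is isotropic, and after rescaling $W=\mathbb B_d$. Put $G_j(t)=\mu_j^K((t,\infty))$. By Lemma~\ref{lem:mink},
\begin{equation}\label{eq:tails}
0\leq F_j^K(t)=tG_{j-1}(t)+\int_t^\infty G_{j-1}(s)\,\dd s-G_j(t),\qquad1\leq j\leq d-1.
\end{equation}
By~\eqref{eq:psi}, $q_\theta(x)=x+O(1)$ and $q_\theta'(x)\to1$ as $x\to\infty$. Since $G_0=1-\Phi\circ q_\theta^{-1}$ for large arguments, we have, as $t\to\infty$,
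\begin{equation}\label{eq:hazard}
-\frac{G_0'(t)}{G_0(t)}\sim t,\qquad G_0\Big(t-\frac1t\Big)\sim\eee\,G_0(t),\qquad\int_t^\infty s^jG_0(s)\,\dd s\sim t^{j-1}G_0(t).
\end{equation}
Here derivatives are taken from the right.

\begin{proposition}\label{prop:tau}
Let $K$ be isotropic with $W=\mathbb B_d$. Suppose that the finite limits
$$
\tau_j=\lim_{t\to\infty}\frac{G_j(t)}{t^jG_0(t)},\qquad 0\leq j\leq d-1,
$$
exist, and put $g(z)=(1-z)\sum_j\tau_jz^j$. Then
$$
\lim_{n\to\infty}c_n=-\sum_{j=1}^{d-1}(d-j)\,[z^j]\log g(z).
$$
\end{proposition}

\begin{proof}
We apply~\eqref{eq:volF} to $P_n$. Let $b_n\sim u_n$ be the radius of the ball $\E P_n$. By~\eqref{eq:conc}, the first term is $\E h_{P_n}(e_1)^d=b_n^d(1+O(u_n^{-4}))$. By Theorem~\ref{theo:product}, it remains to show that for $1\leq j\leq d-1$,
\begin{equation}\label{eq:need}
u_n^{2-d}\int_\R t^{d-j-1}\,[z^j]F^K(t,z)^n\,\dd t\longrightarrow-[z^j]\log g(z).
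\end{equation}

Fix a large $t_0$. The functions $F_i^K$ are bounded, and $\int(1+|t|)^{d-1-i}F_i^K\,\dd t<\infty$ for $i\geq1$. So the integral over $t\leq t_0$ is $O(n^jF_0^K(t_0)^{n-j})$, which is exponentially small.

For $t>t_0$ we substitute $\lambda=nG_0(t)$. By~\eqref{eq:tails} and~\eqref{eq:hazard},
$$
F_i^K(t)=(\tau_{i-1}-\tau_i+o(1))\,t^iG_0(t),\qquad t\to\infty.
$$
Hence, for fixed $\lambda$ and $n\to\infty$,
$$
t\sim u_n,\qquad\Big|\frac{\dd t}{\dd\lambda}\Big|\sim\frac1{t\lambda},\qquad t^{-j}[z^j]F^K(t,z)^n\longrightarrow[z^j]\eee^{-\lambda g(z)}.
$$
On the whole range $t>t_0$, these three quantities are bounded by $Cu_n(1+|\log\lambda|)$, by $C/(t\lambda)$, and by $C(\lambda+\lambda^j)\eee^{-\lambda/2}$, respectively. By dominated convergence, the left-hand side of~\eqref{eq:need} tends to
$$
\int_0^\infty[z^j]\eee^{-\lambda g(z)}\,\frac{\dd\lambda}\lambda=\sum_{k=1}^j\frac{(-1)^k}{k}[z^j](g(z)-1)^k=-[z^j]\log g(z).
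$$
This proves~\eqref{eq:need}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:asympt}\,(b)]
Let $X^{(1)},\ldots,X^{(d)}$ be the coordinate processes. The body $K$ is isotropic, and we normalize so that $\sup_s\Var X^{(1)}(s)=1$. We shall show that $\tau_j=0$ for all $j\geq1$. Then $g(z)=1-z$, and Proposition~\ref{prop:tau} gives $c_n\to c_*$.

Put $M=h_K(e_1)=\sup_sX^{(1)}(s)$. By isotropy, $h_K$ is almost surely differentiable at $e_1$. Thus $K$ has a unique point with first coordinate $M$. Let $\xi$ be its second coordinate. By~\eqref{eq:F1} and isotropy,
$$
\int_t^\infty F_1^K(s)\,\dd s=\E[\xi^2;\,M>t].
$$
Choose $s_k\in T$, measurable with respect to $X^{(1)}$, such that $X^{(1)}(s_k)\to M$. Then $X^{(2)}(s_k)\to\xi$. So, given $X^{(1)}$, the variable $\xi$ is centered Gaussian with variance $\lim_kv(s_k)$, where $v(s)=\Var X^{(1)}(s)$.

Let $M_\eps$ be the supremum of $X^{(1)}$ over $\{s\colon v(s)\leq1-\eps\}$. On the event $M_\eps\leq t<M$, the conditional variance of $\xi$ is at least $1-\eps$. By Gaussian concentration, $\P[M_\eps>t]=o(1-\Phi(t))=o(G_0(t))$. Since $\eps$ is arbitrary,
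$$
\int_t^\infty F_1^K(s)\,\dd s\geq(1-o(1))\,G_0(t).
$$
Integrating~\eqref{eq:tails} with $j=1$ and using~\eqref{eq:hazard}, we get
$$
\int_t^\infty G_1(s)\,\dd s=(1+o(1))G_0(t)-\int_t^\infty F_1^K(s)\,\dd s=o(G_0(t)).
$$
As $G_1$ is non-increasing, $G_1(t)\leq t\int_{t-1/t}^tG_1(s)\,\dd s=o(tG_0(t))$. So $\tau_1=0$. Finally, the inequality in~\eqref{eq:tails} together with~\eqref{eq:hazard} shows that $\tau_{j-1}=0$ implies $\tau_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:asympt}\,(c)]
Fix $a\in[0,1]$. Let $Y\in\R^d$ and $\xi\in\R$ be independent and standard Gaussian. Put $X(s)=\sqrt{1-a}\,Y+\sqrt a\,\xi s$, where $s$ runs through a countable dense subset of $\Sp^{d-1}$. Then $W=\mathbb B_d$, and $K$ is the ball with center $\sqrt{1-a}\,Y$ and radius $\sqrt a\,|\xi|$. Hence
$$
G_j(t)=\E\big[(\sqrt a\,|\xi|)^j;\ \sqrt{1-a}\,\langle Y,e_1\rangle+\sqrt a\,|\xi|>t\big].
$$
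By symmetry we may restrict to $\xi>0$. The variable $\sqrt a\,\xi$ equals $a(\sqrt{1-a}\,\langle Y,e_1\rangle+\sqrt a\,\xi)$ plus an independent Gaussian variable. It follows that $G_j(t)=(a^j+o(1))t^jG_0(t)$, that is, $\tau_j=a^j$. So $g(z)\equiv(1-z)/(1-az)$ modulo $z^d$, and Proposition~\ref{prop:tau} yields
$$
\lim_{n\to\infty}c_n=\sum_{j=1}^{d-1}\frac{(d-j)(1-a^j)}{j}.
$$
As $a$ runs through $[0,1]$, this takes every value in $[0,c_*]$.
\end{proof}

\end{document}
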